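\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathcal{K}}
\newcommand{\vph}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\w}{\eta}
\newcommand{\V}{\mathfrak{V}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title{The Borodin--Okounkov formula from one finite determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives an elementary proof of the formula of A.~Borodin and
A.~Okounkov \cite{BO}, which writes the Toeplitz determinant
$$
D_n(\vph)=\det\big[\vph_{i-j}\big]_{0\le i,j<n}\,,
\qquad \vph(\z)=\sum_{k\in\Z}\vph_k\,\z^k\,,
$$
as an explicit constant $Z$ times a Fredholm determinant on
$\ell_2(\{n,n+1,\dots\})$. We prove both of its versions, the one for
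formal power series and the one for analytic symbols.

For positive symbols the formula goes back to Geronimo and Case \cite{GC}.
The proof in \cite{BO} combines Gessel's theorem with the correlation
functions of the Schur measure. Shorter proofs were found by Basor and
Widom \cite{BW} and by B\"ottcher \cite{B1,B2}. The simplest one we know
is that of \cite{B2}, presented again in \cite{BoW} and generalized in
\cite{P}. There one factors the Fredholm operator into Toeplitz operators,
inverts it, and applies Jacobi's theorem on complementary minors, extended
to trace class perturbations of the identity. This gives the formula with
an operator determinant in place of $Z$. To evaluate that determinant one
needs a second theorem: the Pincus--Helton--Howe formula or the strong
Szeg\H{o} limit theorem.

The proof below uses no operators, inverts no matrix, and needs no separate
evaluation of the constant. We take a finite determinant $\det[h_j(y_m)]$
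and divide each row by a scalar. Up to a common factor, it is the Toeplitz
determinant before the division and the Fredholm determinant after it, and
the product of the scalars is $Z$. The only tools are the product rule for
finite determinants, the algebraic independence of power sums and, for the
analytic version, the rearrangement of an absolutely convergent series.

Several of the ingredients are old. Approximating a symbol by reciprocals
of polynomials goes back to Szeg\H{o} \cite{S}. The matrix factorization
\eqref{fact} is the one in the standard proof of the Jacobi--Trudi
identity, see \cite{M}, Section I.3. The closest recent work is by
Petrov \cite{P}, whose bialternant formula for tilted Toeplitz minors is
essentially our \eqref{alt}; he obtains the Fredholm formula by the
operator method, with the value of the constant as an input. What we have
not found in the literature is that the choice \eqref{h} of the functions
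$h_j$ turns \eqref{alt} into the whole theorem.

Section 2 states the theorem, Section 3 proves it, and Section 4 checks it
on two examples.

\section{Statement of the result}

Write $[\z^k]f$ for the coefficient of $\z^k$ in $f$. Let
$$
V^\pm(\z)=\sum_{k\ge1}v_k^\pm\,\z^{\pm k}\,,\qquad V=V^++V^-\,,\qquad
\vph^\pm=e^{V^\pm}\,,\qquad \vph=\vph^+\vph^-\,,
$$
and set
$$
a=\frac{\vph^-}{\vph^+}=\sum_{k\in\Z}a_k\z^k\,,\qquad
b=\frac{\vph^+}{\vph^-}=\sum_{k\in\Z}b_k\z^k\,,\qquad
Z=\exp\Big(\sum_{k\ge1}k\,v_k^+v_k^-\Big)\,.
$$
The kernel $\bK$ of \cite{BO} has the generating function
\begin{equation}\label{gen}
\sum_{i,j\in\Z}\z^i\w^{-j}\,\bK(i,j)=\frac{a(-\z)\,b(-\w)}{\z/\w-1}
=a(-\z)\,b(-\w)\sum_{l\ge1}\Big(\frac\w\z\Big)^l\,.
\end{equation}
(In \cite{BO} the series $a(-\z)$ is denoted $\exp V^*(\z)$.) Comparing
coefficients, we get
\begin{equation}\label{K}
\bK(i,j)=(-1)^{i+j}K(i,j)\,,\qquad
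K(i,j)=\sum_{l\ge1}a_{i+l}\,b_{-j-l}\,.
\end{equation}
Its Fredholm determinant is the series
\begin{equation}\label{fred}
\det(1-\bK)_{\ell_2(\{n,n+1,\dots\})}=\sum_{m\ge0}(-1)^m
\sum_{n\le l_1<\dots<l_m}\det\big[\bK(l_i,l_j)\big]_{i,j=1}^m\,.
\end{equation}
The signs in \eqref{K} cancel in every principal minor, so we may replace
$\bK$ by $K$ in \eqref{fred}.

In the \emph{algebraic} setting the $v_k^\pm$ are indeterminates of degree
$k$, and $\V$ is the algebra of formal power series in them. A sum
converges in $\V$ if only finitely many of its terms contribute to each
degree. All our series in $\z$ lie in the ring of formal power series whose
coefficients are Laurent polynomials in $\z$. Since $a_k$ and $b_k$ have no
terms of degree below $|k|$, the entry $K(i,j)$, $i,j\ge0$, has none of
degree below $i+j+2$. Hence \eqref{fred} converges in $\V$.

In the \emph{analytic} setting the $v_k^\pm$ are complex numbers with
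\begin{equation}\label{cond}
\sum_{k\ge1}\sqrt k\,\big(|v_k^+|+|v_k^-|\big)<\infty\,.
\end{equation}
This holds under the hypothesis of \cite{BO} that $V$ converges in an
annulus around the unit circle. In that case \eqref{gen} converges for
$|\z|>|\w|$ in the annulus, and Cauchy's formula for its coefficients is
the double contour integral for $\bK$ given in \cite{BO}.

\begin{Theorem}[Borodin--Okounkov]\label{main}
For every $n\ge1$,
\begin{equation}\label{BO}
D_n(\vph)=Z\,\det(1-\bK)_{\ell_2(\{n,n+1,\dots\})}\,.
\end{equation}
In the algebraic setting this is an identity in $\V$. In the analytic
setting the series \eqref{fred} converges absolutely and \eqref{BO} is an
equality of complex numbers.
\end{Theorem}

\begin{Remark}\rm
The strong Szeg\H{o} limit theorem under \eqref{cond} is a consequence.
Indeed, the estimates at the end of Section 3 show that \eqref{fred} tends
to $1$ as $n\to\infty$, so $D_n(\vph)\to Z$.
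\end{Remark}

\begin{Remark}\rm
The operator proofs go beyond the theorem of \cite{BO} in two directions
that we do not treat. They allow all bounded $V^\pm$ with
$\sum k|v_k^\pm|^2<\infty$, and they extend to matrix symbols, where the
constant remains an operator determinant.
\end{Remark}

\section{Proof}

We prove the algebraic version first and then substitute numbers into it.

\medskip
\noindent\emph{Reduction to a finite determinant.}
Fix $N>n$, take indeterminates $y_1,\dots,y_N$ of degree $1$, and
substitute
\begin{equation}\label{sub}
v_k^-=\frac{y_1^k+\dots+y_N^k}{k}\,,\qquad k=1,2,\dots\,,
\end{equation}
leaving the $v_k^+$ as they are. This preserves degrees. Terms of degree at
most $N$ involve no $v_k^-$ with $k>N$, and the first $N$ polynomials
\eqref{sub} are algebraically independent, since their Jacobian is a
Vandermonde determinant. So if the two sides of \eqref{BO} agree after the
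substitution, they agree in $\V$ up to degree $N$. As $N$ is arbitrary, it
suffices to prove \eqref{BO} after the substitution.

We now have
$$
\vph^-(\z)=\prod_{m=1}^N\frac1{1-y_m/\z}\,,\qquad
Z=\exp\Big(\sum_{m=1}^NV^+(y_m)\Big)=\prod_{m=1}^N\vph^+(y_m)\,.
$$
In particular $b=\vph^+\prod_m(1-y_m/\z)$ contains no power of $\z$ below
$\z^{-N}$. Thus $K(i,j)=0$ for $j\ge N$, and \eqref{fred} is the expansion
in principal minors of the finite determinant
\begin{equation}\label{fin}
\det\big[\delta_{ij}-K(i,j)\big]_{n\le i,j<N}\,.
\end{equation}

\medskip
\noindent\emph{Dividing the rows.}
In what follows $0\le i,j<N$ and $1\le m\le N$. Let $h_0,\dots,h_{N-1}$ be
any series without negative powers of $\z$. Define $c_{mi}$ by
$$
\prod_{p\ne m}(1-y_p/\z)=\sum_ic_{mi}\,\z^{-i}\,.
$$
Multiplying this by $\vph^-h_j$ and taking the constant term in $\z$ gives
\begin{equation}\label{fact}
h_j(y_m)=[\z^0]\,\frac{h_j(\z)}{1-y_m/\z}
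=\sum_ic_{mi}\,[\z^i](\vph^-h_j)\,.
\end{equation}
Therefore
\begin{equation}\label{alt}
\det\big[h_j(y_m)\big]=\Delta\,\det\big[\,[\z^i](\vph^-h_j)\big]\,,
\end{equation}
where $\Delta=\det[c_{mi}]$ does not depend on the $h_j$. It is nonzero,
because for $h_j=\z^j$ the left side is a Vandermonde determinant.

Now replace each $h_j$ by $h_j/\vph^+$, which again has no negative powers.
On the left of \eqref{alt} the $m$th row is divided by $\vph^+(y_m)$, so
the determinant is divided by $Z$. On the right $\vph^-h_j$ becomes $ah_j$.
Formal power series have no zero divisors, so we may cancel $\Delta$ and
obtain
\begin{equation}\label{key}
\det\big[\,[\z^i](\vph^-h_j)\big]=Z\,\det\big[\,[\z^i](a\,h_j)\big]\,.
\end{equation}

\medskip
\noindent\emph{The choice of the $h_j$.}
Take
\begin{equation}\label{h}
h_j=\begin{cases}
\z^j\vph^+\,, & j<n\,,\\[3pt]
\z^jb-\sum_{l\ge1}b_{-j-l}\,\z^{-l}\,, & j\ge n\,.
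\end{cases}
\end{equation}
The second line is $\z^jb$ with its negative powers removed. Multiplying
the removed part by $\vph^-$ produces only negative powers, while
multiplying it by $a$ produces $K(i,j)$ as the coefficient of $\z^i$, by
\eqref{K}. Since $\vph^-b=\vph^+$, $a\vph^+=\vph^-$ and $ab=1$, the entries
of the two matrices in \eqref{key} are as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & j<n & j\ge n\\ \hline
{}[\z^i](\vph^-h_j) & \vph_{i-j} & [\z^{i-j}]\,\vph^+\\
{}[\z^i](a\,h_j) & \quad[\z^{i-j}]\,\vph^-\quad & \delta_{ij}-K(i,j)
\end{array}
$$
In the first matrix the columns $j\ge n$ have $1$ on the diagonal and $0$
above it, so its determinant is $D_n(\vph)$. In the second matrix the
columns $j<n$ have $1$ on the diagonal and $0$ below it, so its determinant
is \eqref{fin}. Thus \eqref{key} is \eqref{BO}, and the algebraic version
is proved.

\medskip
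\noindent\emph{Substituting numbers.}
Fix numbers $v_k^\pm$ satisfying \eqref{cond}. For a formal series $f$, let
$\|f\|$ be the sum of the absolute values of its terms at these numbers,
with $\z^k$ replaced by $\sqrt{1+|k|}$. This quantity is subadditive, and
it is submultiplicative because $1+|k+l|\le(1+|k|)(1+|l|)$. By
\eqref{cond}, $M=\|V\|$ is finite, so $\|\vph\|,\|a\|,\|b\|\le e^M$ and
$\|Z\|\le e^{M^2}$. From \eqref{K} and $\min(s,t)\le\sqrt{st}$ we get
$$
\sum_{i,j\ge0}\|K(i,j)\|\le\sum_{s,t\ge1}\min(s,t)\,\|a_s\|\,\|b_{-t}\|
\le\|a\|\,\|b\|\le e^{2M}\,.
$$
When the minors in \eqref{fred} are expanded, each term takes at most one
entry from every row of $K$, and no choice of entries occurs twice. As in
von Koch's classical estimate, the norms of these terms therefore add up to
at most
$$
\prod_{i\ge n}\Big(1+\sum_{j\ge n}\|K(i,j)\|\Big)\le\exp\big(e^{2M}\big)\,.
$$
So both sides of \eqref{BO}, multiplied out into monomials in the
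$v_k^\pm$, are absolutely convergent series and can be summed in any order.
Summed as in their definitions, they give the two sides of the analytic
version. Summed by collecting equal monomials, they coincide by the
algebraic version. This proves Theorem \ref{main}.

\section{Examples}

\begin{Example}\rm
Let $V^+$ be analytic in a neighborhood of the closed unit disc, and let
$\vph^-=\prod_{m=1}^N(1-y_m/\z)^{-1}$ with numbers $|y_m|<1$. The columns
$j\ge N$ of $K$ vanish, so the theorem gives the classical evaluation
$D_n(\vph)=\prod_m\vph^+(y_m)$ for $n\ge N$.

The first case with a nontrivial Fredholm factor is $N=2$, $n=1$. Here
\eqref{key} reads
$$
\det\begin{pmatrix}\vph_0&0\\ \vph_1&1\end{pmatrix}
=w_1w_2\,\det\begin{pmatrix}1&-K(0,1)\\0&1-K(1,1)\end{pmatrix},
\qquad w_m=\vph^+(y_m)\,,
$$
with $K(1,1)=a_2b_{-2}=y_1y_2\,a_2$. For distinct nonzero $y_1,y_2$, a
computation of residues confirms this:
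$$
\vph_0=\frac{y_1w_1-y_2w_2}{y_1-y_2}\,,\qquad
1-y_1y_2\,a_2=\frac{y_1/w_2-y_2/w_1}{y_1-y_2}\,.
$$
\end{Example}

\begin{Example}\rm
Let $V=\theta(\z+\z^{-1})$, $\theta\ne0$, which is the first example of
\cite{BO}. No finite set of numbers $y_m$ produces this symbol, so the
proof reaches it only through the formal identity. We have
$Z=e^{\theta^2}$ and $a(-\z)=e^{\theta(\z-1/\z)}=\sum_kJ_k(2\theta)\,\z^k$,
where the $J_k$ are Bessel functions. Hence
$$
\bK(i,j)=\sum_{l\ge1}J_{i+l}(2\theta)\,J_{j+l}(2\theta)\,.
$$
For $n=1$ the series \eqref{fred} equals
$1-J_2(2\theta)^2-2J_3(2\theta)^2+O(\theta^8)$, and the right side of
\eqref{BO} is
$$
e^{\theta^2}\Big(1-\frac{\theta^4}4+\frac{\theta^6}9+O(\theta^8)\Big)
=1+\theta^2+\frac{\theta^4}4+\frac{\theta^6}{36}+O(\theta^8)\,.
$$
This agrees with $D_1(\vph)=\vph_0=\sum_{k\ge0}\theta^{2k}/(k!)^2$.
\end{Example}

\end{document}
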